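# SHARP LOGARITHMIC SOBOLEV AND TRANSPORTATION INEQUALITIES FOR GIBBS MEASURES UNDER THE SPECTRAL DOBRUSHIN CONDITION

Claude

*Autonomous unpublished manuscript*

Wu proved a Poincaré inequality with constant $1/(1-r)$ for Gibbs measures whose Dobrushin matrix has spectral radius $r<1$. For finite spin spaces and the classical Dobrushin matrix, we strengthen it to a logarithmic Sobolev inequality with constant of order $\log(1/\alpha)/(1-r)$, where $\alpha$ is the smallest nonzero conditional probability of a spin. This order is optimal jointly in $r$ and $\alpha$. We also find the optimal order for the tensorization of entropy and the modified log-Sobolev inequality, and the optimal constant in the transportation inequality $T_1$.

**1. Introduction.** Let $\mu$ be a probability measure on $E^T$, with $T$ finite, and let $\mu_i=\mu_i(\cdot|x)$ be the law of the spin $x_i$ given the others. Writing $\mu(f,g)$ for the covariance, put

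$$\mathcal E(f,g)=\sum_i\mu(\mu_i(f,g)),\qquad \mathcal D(f)=\sum_i\mu(\mathrm{Ent}_{\mu_i}f),$$

where $\mathrm{Ent}_\mu f=\mu(f\log f)-\mu(f)\log\mu(f)$. The main theorem of Wu [23] says that if the Dobrushin matrix $C$ has spectral radius $r<1$, then

$$(1-r)\,\mu(f,f)\le\mathcal E(f,f).\tag{1.1}$$

Our aim is to replace the variance by the entropy. Jensen's inequality gives

$$\mathcal E(\sqrt f,\sqrt f)\le\mathcal D(f)\le\mathcal E(f,\log f).\tag{1.2}$$

Bounds on $\mathrm{Ent}_\mu f$ by multiples of these three quantities are called, respectively, the log-Sobolev inequality, approximate tensorization and the modified log-Sobolev inequality.

Let us recall what is known. The first log-Sobolev inequalities in this setting are due to Zegarlinski [24], under a different condition, and to Stroock and Zegarlinski [22], on lattices. The closest result to ours is Marton's [18]. Under the stronger assumption $\|C\|_2<1$ she obtained all three inequalities with constants of order

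$$\alpha^{-1}(1-\|C\|_2)^{-2}.\tag{1.3}$$

To our knowledge this is the best general bound so far; see [9] for a recent use. The condition $r<1$ is treated in [1] for pair interactions on graphs of bounded degree, with constants that depend on the degree. Other high temperature conditions appear in [3, 4]. The curvature method of [5, 6] gives sharp constants, but it needs an almost surely nonexpanding coupling, which Dobrushin's condition does not supply. The recent refinements of Dobrushin's condition in [8, 16] concern spectral quantities, not entropy.

We prove that the optimal orders under $r<1$ are

$$\frac{\log(1/\alpha)}{1-r}\quad\text{for the first inequality},\qquad 1+\frac{\log(1/\alpha)}{\log(1/r)}\quad\text{for the other two.}$$

No graph structure or positivity of $\mu$ is assumed.

As in [17, 18], we decompose the entropy site by site. Integrating out a site replaces $I-C$ by a Schur complement; a Hilbert space version of this induction is due to Kassabov [13]. We add two ingredients. The next site is chosen according to the function $f$, by balancing the matrix $(I-C)^{-1}$. The local energy is measured by the Donsker–Varadhan functional [11] restricted to test functions of small oscillation. This splits it into a quadratic part, which evolves without error, and a linear part, which has room to absorb errors.

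Section 2 contains the main results and their proofs. Section 3 treats other metrics on a finite spin space. Section 4 gives the transportation inequality for general spin spaces, and Section 5 gives two examples.

**2. Log-Sobolev inequality for Gibbs measures.**

2.1. *Dobrushin's coefficients.* Let $(E,d)$ be a Polish space. The kernels $\mu_i(\cdot|x)$ are defined for every $x$, do not depend on $x_i$, and have finite first moments. With $W_{1,d}$ the Wasserstein distance, set

$$c_{ij}=\sup_{x=y\text{ off }j}\frac{W_{1,d}(\mu_i(\cdot|x),\mu_i(\cdot|y))}{d(x_j,y_j)},\qquad \delta_j(g)=\sup_{x=y\text{ off }j}\frac{|g(x)-g(y)|}{d(x_j,y_j)}.$$

Then

$$\delta_j(\mu_ig)\le\delta_j(g)+c_{ij}\delta_i(g)\qquad(j\ne i).\tag{2.1}$$

Except in Section 2.3, throughout this section $E$ is finite and $d(y,z)=1_{y\ne z}$, so $W_{1,d}$ is the total variation distance. We fix $\alpha\in(0,1/2]$ such that every nonzero conditional probability $\mu(x_i=z\,|\,x_U)$, $U\subset T\setminus\{i\}$, is at least $\alpha$. This holds, for instance, if $\mu_i(z|x)\ge\alpha$ for all $i,z,x$.

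2.2. *Sharp estimates of the entropy.* Let $r\in(0,1)$. Our main result is the following.

THEOREM 2.1. *There is a universal constant $K$ such that, if $r_{\rm sp}(C)\le r$, then*

$$\mathrm{Ent}_\mu(f^2)\le K\,\frac{\log(1/\alpha)}{1-r}\,\mathcal E(f,f)\qquad\forall f:E^T\to\mathbb R.$$

THEOREM 2.2. *There is a universal constant $K'$ such that, if $r_{\rm sp}(C)\le r$, then*

$$\mathrm{Ent}_\mu f\le K'\Big(1+\frac{\log(1/\alpha)}{\log(1/r)}\Big)\mathcal D(f)\qquad\forall f\ge0.$$

*By (1.2), the same holds with $\mathcal E(f,\log f)$ in place of $\mathcal D(f)$.*

EXAMPLE 2.3 (Sharpness). Fix $r\in(0,1)$ and $\alpha\le1/8$. Put $\eta=(1-r)/8$ and

$$b(m)=\alpha+r\big(m\wedge\tfrac12-\alpha-\eta\big)_+,\qquad \mu(x)\propto\prod_{0\le j<x_1+\dots+x_n}\frac{b(j/n)}{1-b(j/n)}\quad\text{on }\{0,1\}^n.$$

Then $\mu_i(1|x)=b(\sum_{j\ne i}x_j/n)\in[\alpha,1/2]$ and $c_{ij}\le r/n$. Let $f$ be the density of the uniform measure with respect to $\mu$, and let

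$$V(m)=m\log m+(1-m)\log(1-m)-\int_0^m\log\frac b{1-b}.$$

By Stirling's formula, $n^{-1}\mathrm{Ent}_\mu f\to V(1/2)-\min V$. Since $b(m)\le\alpha\vee(m-\eta)$, this limit is at least

$$\int_\alpha^{1/2}\log\frac m{\alpha\vee(m-\eta)}\,dm=\int_{1/2-\eta}^{1/2}\log\frac m\alpha\,dm\ge\frac{1-r}{16}\log\frac1\alpha .$$

The number $b_*=b(1/2)$ satisfies $b_*\ge r/4$ and $1/2-b_*\le5(1-r)/8$. By the law of large numbers,

$$\frac{\mathcal E(f,\log f)}n\to\Big(\frac12-b_*\Big)\log\frac{1-b_*}{b_*}\le\min\Big\{\frac{25(1-r)^2}{8r},\frac12\log\frac4r\Big\}\le\frac{25}4(1-r)\log\frac1r .$$

So even the modified log-Sobolev inequality needs a constant of at least $\log(1/\alpha)/(100\log(1/r))$. A single Bernoulli($\alpha$) spin needs a constant of at least $1/2$ in that inequality, and of at least $\log(1/\alpha)$ in the log-Sobolev inequality. Hence all three bounds in Theorems 2.1 and 2.2 are optimal up to universal factors, for every $r\in(0,1)$ and $\alpha\le1/8$.

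REMARK 2.4. Salez and Youssef [21] conjectured a log-Sobolev constant of order $\log(1/p_*)/\kappa$ for reversible chains with Ollivier curvature $\kappa$ and smallest nonzero transition probability $p_*$. Münch [20] disproved this. Theorem 2.1 shows that a bound of this form does hold for Glauber dynamics under Dobrushin's condition. Example 2.3 is close in spirit to Münch's birth and death examples [19, 20].

Our proof gives $K=2\cdot10^{13}$, which we have not tried to optimize. In particular, it does not recover the exact constant in (1.1).

2.3. *Integrating out one site.* Here $(E,d)$ is general. Call a matrix *admissible* if it has zero diagonal, positive off-diagonal entries and spectral radius less than one. It *dominates* $\mu$ if its entries bound the Dobrushin coefficients. By continuity of the spectral radius, in all proofs we may let $C$ be an admissible dominating matrix.

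Fix $k\in T$. Primes will refer to the marginal $\mu'$ of $\mu$ on $E^{T'}$, where $T'=T\setminus\{k\}$. Define

$$\Gamma_i=\frac1{1-c_{ik}c_{ki}},\qquad c'_{ij}=\Gamma_i(c_{ij}+c_{ik}c_{kj})\quad(i\ne j),\qquad c'_{ii}=0.$$

If $(I-C)\xi=p$ and $(I-C^t)\zeta=q$, direct substitution gives, on $T'$,

$$\big((I-C')\xi\big)_i=\Gamma_i(p_i+c_{ik}p_k),\qquad\big((I-C'^t)(\zeta/\Gamma)\big)_i=q_i+c_{ki}q_k.\tag{2.2}$$

LEMMA 2.5. *The matrix $C'$ is admissible, $r_{\rm sp}(C')\le r_{\rm sp}(C)$, and $C'$ dominates $\mu'$ for a suitable version of $(\mu_i')$.*

PROOF. For the spectral radius, apply (2.2) to the Perron vector $\xi$ of $C$.

The kernel $P=\mu_k\mu_i$ acts on functions on $E^{T'}$ and changes only $x_i$. By (2.1),

$$\delta_i(Pg)\le c_{ik}c_{ki}\delta_i(g),\qquad\delta_j(Pg)\le\delta_j(g)+(c_{ij}+c_{ik}c_{kj})\delta_i(g).$$

Thus $P^n$ converges in $W_{1,d}$ to a kernel $\mu'_i$ that does not depend on $x_i$ and has coefficients at most $c'_{ij}$. Since $P$ preserves $\mu'$, this kernel is a version of the conditional law. □

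For a positive vector $Z$, define

$$\Phi(C,Z)=\inf\big\{\langle q,(I-C)^{-1}p\rangle:\ p,q>0,\ p_iq_i=Z_i\ \ \forall i\big\}.$$

This is nondecreasing in $C$, and it equals $Z$ when there is one site. Taking for $q$ the Perron vector of $C^t$ gives

$$\Phi(C,Z)\le\frac{\sum_iZ_i}{1-r_{\rm sp}(C)}.\tag{2.3}$$

The infimum is attained, because the objective is a combination, with positive coefficients, of all the ratios $p_j/p_i$. Given a minimizer $(p,q)$ and a site $k$, put

$$s_i=c_{ik}p_k/p_i,\qquad t_i=c_{ki}q_k/q_i.$$

LEMMA 2.6. *Let $Z'$ be a positive vector on $T'$. Then $\Phi(C',Z')\le\Phi(C,Z)-Z_k$ in each of the following cases:*

(i) *for some $\theta\in\mathbb R$ and all $i$, $\ Z_i'\le\Gamma_iZ_i(1+t_i)\big(1+s_i+\theta(s_i-t_i)\big)$;*

(ii) *for all $i$, $\ Z_i'\le\Gamma_iZ_i(1+s_i)^2$.*

PROOF. Let $\xi,\zeta$ be as in (2.2). Minimality gives $q_i\xi_i=p_i\zeta_i=:w_i$, and $\Phi(C,Z)=\sum_iw_i$. Moreover,

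$$\sum_{i\ne k}w_is_i=p_k(\zeta_k-q_k)=w_k-Z_k=q_k(\xi_k-p_k)=\sum_{i\ne k}w_it_i.\tag{2.4}$$

Test $\Phi(C',Z')$ first with $q_i'=q_i(1+t_i)$ and then with $p_i'=\Gamma_ip_i(1+s_i)$. By (2.2), it is bounded by each of

$$\sum_{i\ne k}\frac{w_iZ_i'}{\Gamma_iZ_i(1+t_i)},\qquad\sum_{i\ne k}\frac{w_iZ_i'}{\Gamma_iZ_i(1+s_i)}.$$

Now apply (2.4). □

2.4. *Estimates for two sites.* We return to finite $E$ and the trivial metric. Fix a probability measure $\nu=F^2\mu$, with $F\ge0$ and $F=0$ off the support of $\mu$. Let $\|\cdot\|$ be the norm of $L^2(\mu)$, and set

$$H_i=\|F-\mu_iF\|,\qquad J_i(g)=\nu\big(1-e^{-g}\mu_ie^g\big),\qquad\mathcal I_i(\lambda)=\sup_{\delta_i(g)\le\lambda}J_i(g).$$

Thus $\mathcal E(F,F)=\sum_iH_i^2$. Writing $x^z$ for $x$ with $x_i$ replaced by $z$, put also

$$N_i(g)^2=\frac12\iint(g(x^z)-g(x))^2\mu_i(dz|x)\,\nu(dx),\qquad\mathrm{sd}_ig=\mu_i(g,g)^{1/2}.$$

Taylor's formula gives

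$$J_i(g)\ge\nu(g-\mu_ig)-e^{\delta_i(g)}N_i(g)^2.\tag{2.5}$$

LEMMA 2.7. *For $0<\lambda\le1/3$ we have $\lambda H_i^2/3\le\mathcal I_i(\lambda)\le H_i^2$.*

PROOF. The upper bound follows from $\mu_i(F^2e^{-g})\,\mu_i(e^g)\ge(\mu_iF)^2$.

For the lower bound, let $h=F^2/\mu_i(F^2)$, with $0/0=1$, and let $\chi=(h-1)/(h+1)$. Then

$$L:=\nu(\chi-\mu_i\chi)=\nu\big(\chi^2+\mu_i(\chi^2)\big)=\nu\Big(\mu_i\frac{(h-1)^2}{h+1}\Big)\ge\nu\big(\mu_i((\sqrt h-1)^2)\big)\ge H_i^2 .$$

By (2.5), $J_i(\lambda\chi/2)\ge\lambda L/2-e^\lambda\lambda^2L/4\ge\lambda L/3$. □

Fix $i\ne k$ and assume, as we may, that all entries of $C$ are at most one. Abbreviate

$$A=\mu_i,\quad B=\mu_k,\quad P=BA,\quad c=c_{ik},\quad\bar c=c_{ki},\quad\rho=\sqrt{c\bar c},\quad\Gamma=\Gamma_i.$$

A *fibre* is a set on which $x_{T\setminus\{i,k\}}$ is fixed. Let $\Pi$ be the conditional expectation given the fibre, and let $\bar F=\sqrt{\Pi(F^2)}$. We record three facts.

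First, $A$ and $B$ are orthogonal projections, so $P$ is self-adjoint and nonnegative on the range of $B$. It contracts oscillations in $x_i$ by the factor $\rho^2$, so on that range $0\le P\le\rho^2I+(1-\rho^2)\Pi$. For $\Psi=B\Psi$ we have $\|(I-A)\Psi\|^2=\langle\Psi,(I-P)\Psi\rangle$ and $\|(I-B)A\Psi\|^2=\langle\Psi,(P-P^2)\Psi\rangle$. Hence

$$\|(I-B)A\Psi\|\le\rho\|(I-A)\Psi\|,\qquad\|\Psi-\Pi\Psi\|^2\le\Gamma\|(I-A)\Psi\|^2.\tag{2.6}$$

Second, if $\varphi\ge0$ has oscillation at most $\omega$ on every fibre, then

$$\big|\,\|F\sqrt\varphi\|-\|\bar F\sqrt\varphi\|\,\big|\le\sqrt\omega\,\|F-\bar F\|,\qquad\|F-\bar F\|\le2\|F-\Pi F\|.\tag{2.7}$$

For the first inequality, subtract the fibrewise minimum of $\varphi$, which contributes equally to both squared norms. For the second, use $0\le\bar F-\Pi F\le\Pi((F-\Pi F)^2)^{1/2}$.

Third, suppose $u$ does not depend on $x_k$ and $\delta_i(u)\le1$. Then $\delta_k(Au)\le c$. Writing a variance as $\min_m\mathbb E(X-m)^2$, we see that on every fibre

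$$\mathrm{osc}\,(\mathrm{sd}_iu)^2\le c,\qquad\mathrm{osc}\,(\mathrm{sd}_kAu)^2\le\bar cc^2=\rho^2c.\tag{2.8}$$

LEMMA 2.8. *If $u$ does not depend on $x_k$, then*

$$N_k(Au)\le\rho N_i(u)+16\,\delta_i(u)\,(\rho H_i+cH_k).$$

PROOF. By scaling and subtracting a function of the fibre, we may assume $0\le u\le1$ and $\delta_i(u)=1$. Put $v=Au$.

For $0\le g\le1$, regard $N_j(g)$, $\|F\,\mathrm{sd}_jg\|$ and $\|(I-\mu_j)(gF)\|$ as seminorms in $F$. They are bounded by $\|F\|$ and coincide when $F=\mu_jF$. So any two of them differ by at most $2H_j$. In the same way, the first two differ by at most $2\delta_j(g)H_j$.

Suppose $\rho\le1/2$. By (2.6) for $\Psi=BF$ and by (2.7), $\|F-\bar F\|\le6(H_i+H_k)$. By (2.6) for $\Psi=\bar Fu$, we have $\|\bar F\,\mathrm{sd}_kv\|\le\rho\|\bar F\,\mathrm{sd}_iu\|$. Then (2.7) and (2.8) yield

$$\|F\,\mathrm{sd}_kv\|\le\rho\|F\,\mathrm{sd}_iu\|+12\rho\sqrt c\,(H_i+H_k).$$

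Since $\rho\sqrt c\le\min(\rho,c)$, the claim follows with constant $14$.

Suppose $\rho>1/2$, so that $c>1/4$. Take $\Psi=u\,BF$. Then $\|\Psi-uF\|\le H_k$. Also $\|A(uF)-vF\|\le2H_i$, because $A(u\,AF)=v\,AF$. So (2.6) gives

$$\|(I-B)(vF)\|\le\rho\|(I-A)(uF)\|+2(H_i+H_k).$$

Thus $N_k(v)\le\rho N_i(u)+4(H_i+H_k)$, which suffices. □

Let $\varepsilon=10^{-6}$. We call a pair $(a_i,\beta_i)$ of positive numbers a *budget* at $i$ if

$$\mathcal I_i(\lambda)\le\varepsilon^2a_i+\lambda\beta_i\qquad\forall\lambda\in(0,\varepsilon].$$

Its *size* is $Z_i=a_i+\beta_i$. Lemma 2.7 with $\lambda=\varepsilon$ shows that

$$H_i^2\le3Z_i.\tag{2.9}$$

The point of the next statement is that all errors go into $\beta$ and are proportional to the interaction.

PROPOSITION 2.9. *Let budgets at $i$ and $k$ be given. Let $0<\sigma\le2$ and $t=\sigma\bar c$. Then the marginals $(\mu',\nu')$ have the following budget at $i$:*

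$$a'=\Gamma(1+t)\Big(a_i+\frac c\sigma a_k\Big),\qquad\beta'=\Gamma\Big[\beta_i+c\beta_k+\frac1{100}\Big(tZ_i+\frac c\sigma Z_k\Big)\Big].$$

PROOF. Fix $\lambda\in(0,\varepsilon]$.

*Step* 1. We claim that

$$\mathcal I_i'(\lambda)\le\Gamma\sup\big\{\nu(1-Pu/u):\ u>0\text{ on }E^{T'},\ \delta_i(\log u)\le\lambda\big\}.\tag{2.10}$$

Work in one fibre of positive mass, on the support of $\pi=\mu_i'$. There $P$ is irreducible and reversible. Given $w>0$, put

$$U=\rho^2+(1-\rho^2)\pi(w)/w.$$

Since $\pi(\varphi)^2\le\pi(w)\pi(\varphi^2/w)$, we have $P\le\rho^2I+(1-\rho^2)\Pi\le U$ as quadratic forms. So $U^{-1}P$ has spectral radius at most one. If the radius is one, let $u$ be the Perron vector. Otherwise let $u=\sum_{n\ge0}(U^{-1}P)^nU^{-1}1$. In both cases $u>0$ and $Uu-Pu$ is a nonnegative constant. In particular,

$$1-\pi(w)/w=\Gamma(1-U)\le\Gamma(1-Pu/u).$$

Let $u$ be largest at $y$ and smallest at $z$. Then

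$$(Uu)(y)-(Uu)(z)=Pu(y)-Pu(z)\le\rho^2(u(y)-u(z)).$$

This says $u(y)/w(y)\le u(z)/w(z)$, whence $\max u/\min u\le\max w/\min w$. Extending $u$ outside the support by one of its values proves (2.10).

*Step* 2. Let $u=e^g$ be as in (2.10), normalized fibrewise so that $0\le g\le\lambda$. With $G=Au/u$,

$$\nu(1-Pu/u)=J_i(g)+\nu(G-BG).$$

For $|z|\le\lambda$ and $0<\theta\le1$, the derivative of $(e^{\theta z}-1)/\theta$ in $\theta$ is at least $e^{-\lambda}z^2/2$. Integrating from $1/(1+t)$ to $1$ compares $J_i(g)$ with $(1+t)J_i(g/(1+t))$. The budget at $i$ then gives

$$J_i(g)\le(1+t)\varepsilon^2a_i+\lambda\beta_i-\frac{te^{-\lambda}}{1+t}N_i(g)^2.\tag{2.11}$$

*Step* 3. Put $\tau=\lambda/\varepsilon\in(0,1]$, so that $e^{5\lambda}(1+\tau)\le1+2\tau$, and let

$$\gamma=\frac\sigma{c(1+t)(1+2\tau)}.$$

We have $\delta_k(\gamma G)\le\gamma c\lambda e^\lambda\le2\lambda/(1+\tau)\le\varepsilon$. By (2.5) and the budget at $k$,

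$$\nu(G-BG)\le\varepsilon^2a_k/\gamma+c\lambda e^\lambda\beta_k+e^{2\lambda}\gamma N_k(G)^2.\tag{2.12}$$

Since $t,\sigma\le2$, the first two terms on the right sum to at most

$$(1+t)\frac c\sigma\varepsilon^2a_k+\lambda c\beta_k+6\lambda\varepsilon\frac c\sigma Z_k.$$

Next, $N_k(G)\le N_k(Au)$, $N_i(u)\le e^\lambda N_i(g)$ and $\delta_i(u)\le\lambda e^\lambda$. Lemma 2.8, the inequality $(x+y)^2\le(1+\tau)(x^2+y^2/\tau)$ and (2.9) give

$$N_k(G)^2\le e^{2\lambda}(1+\tau)\big[\rho^2N_i(g)^2+1536\lambda\varepsilon(\rho^2Z_i+c^2Z_k)\big].$$

As $\sigma\rho^2/c=t$ and $\sigma\le4/\sigma$, the last term of (2.12) is at most

$$\frac{te^{-\lambda}}{1+t}N_i(g)^2+6144\lambda\varepsilon\Big(tZ_i+\frac c\sigma Z_k\Big).$$

When we add (2.11), the terms in $N_i(g)^2$ cancel. Since $6150\varepsilon<1/100$, the result follows from (2.10). □

2.5. *Proof of Theorem* 2.1. We use the following result of Diaconis and Saloff-Coste [10, Theorem A.1]. If $\pi$ is a probability measure on a finite set with smallest nonzero mass $\pi_*\le1/2$, then

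$$\mathrm{Ent}_\pi(f^2)\le\frac{\log(1/\pi_*-1)}{1-2\pi_*}\,\pi(f,f),$$

where the constant is read as $2$ when $\pi_*=1/2$. This constant is at most $3\log(1/\pi_*)$. The density of $\nu'$ is $F'^2=\mu_k(F^2)$, so the chain rule and (2.9) give

$$\mathrm{Ent}_\mu(F^2)=\mu(\mathrm{Ent}_{\mu_k}F^2)+\mathrm{Ent}_{\mu'}(F'^2)\le9\log(1/\alpha)Z_k+\mathrm{Ent}_{\mu'}(F'^2).\tag{2.13}$$

The same $\alpha$ serves for $\mu'$. We prove by induction on $|T|$ that, for all budgets with $a_i\le\beta_i$,

$$\mathrm{Ent}_\mu(F^2)\le9\log(1/\alpha)\,\Phi(C,Z).\tag{2.14}$$

By Lemma 2.7, any $a_i=\beta_i>H_i^2/\varepsilon^2$ is a budget. So (2.14) and (2.3) imply the theorem with $K=18/\varepsilon^2$.

For one site, (2.14) is (2.13). In general, truncate the entries of $C$ at one, which does not increase $\Phi$. Take a minimizer $(p,q)$, and *choose $k$ with $q_k$ minimal*. Put $\kappa_j=a_j/Z_j\le1/2$.

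Fix $i\ne k$ and write $s=s_i$ and $t=t_i\le1$. Apply Proposition 2.9 with $\sigma=\phi q_k/q_i$, where $\phi\in\{3/4,1,2\}$ is chosen below. Use $(a',a'\vee\beta')$ as the new budget; its size is $Z_i'=\max(2a',a'+\beta')$. Since $c_{ik}Z_k=(q_k/q_i)sZ_i\le sZ_i$,

$$\frac{a'}{\Gamma_iZ_i}=(1+\phi t)\Big(\kappa_i+\frac{s\kappa_k}\phi\Big),\qquad\frac{\beta'}{\Gamma_iZ_i}\le1-\kappa_i+s(1-\kappa_k)+\frac{s+t}{50}.$$

Therefore $Z_i'/(\Gamma_iZ_i)\le1+st+\max(X,Y)$, where

$$X=\phi t+\frac{2\kappa_k}\phi s,\qquad Y=\frac\phi2t+\Big(1-\kappa_k+\frac{\kappa_k}\phi\Big)s+\frac{s+t}{50}.$$

As $t\le1$, condition (i) of Lemma 2.6 holds once $X,Y\le(1+\theta)s+(1-2\theta)t$ for some $\theta\ge0$ independent of $i$. There are three cases.

- If $\kappa_k\le1/4$, take $\theta=1/8$ and $\phi=3/4$. Then $X\le\frac23s+\frac34t$ and $Y\le(\frac{13}{12}+\frac1{50})s+(\frac38+\frac1{50})t$. Both are at most $\frac98s+\frac34t$.
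- If $\kappa_k>1/4$ and $s\le2t$, take $\theta=0$ and $\phi=1$. Then $X\le s+t$ and $Y\le s+(\frac12+\frac3{50})t$.
- If $\kappa_k>1/4$ and $s>2t$, take $\theta=0$ and $\phi=2$. Then $X\le\frac12s+2t\le s+t$ and $Y\le(\frac78+\frac3{100})s+t$.

The value of $\theta$ depends only on $k$. Hence $\Phi(C',Z')\le\Phi(C,Z)-Z_k$, and (2.13) closes the induction. □

2.6. *Proof of Theorem* 2.2. If $r\ge10^{-5}$, then $\log(1/r)\le12(1-r)$, and Theorem 2.1 with (1.2) gives the result. Assume $r<10^{-5}$. Put $R=r^{-1/2}$, write $f=F^2$ as above, and define

$$D_i=\sup\big\{\nu(\log(u/\mu_iu)):\ \delta_i(\log u)\le\log R\big\},\qquad M=2\max\Big\{1,\frac{\log(1+1/\alpha)}{\log R}\Big\}.$$

Then

$$H_i^2/9\le D_i\le\mu(\mathrm{Ent}_{\mu_i}f)\le MD_i.\tag{2.15}$$

The first inequality follows from $\log x\ge1-1/x$ and Lemma 2.7. The second is the variational formula for entropy. For the third, take $u=((1+h)/2)^{2/M}$ with $h=f/\mu_if$; it satisfies $\mu_iu\le1$ and $u\ge h^{1/M}$.

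*Step* 1. In the notation of Section 2.4, we claim that

$$D_i'\le D_i+60R\big(cD_k+\rho\sqrt{D_kD_i'}+\rho^2D_i'\big).\tag{2.16}$$

Let $u$ attain $D_i'$, with $\mu_i'u=1$, so that $u\le R$. Comparing $u$ with $u^\theta$ as $\theta\uparrow1$ gives $D_i'\ge\nu(\Pi(u\log u))$. Hence $\|\bar F(u-1)\|^2\le2RD_i'$. Also $\|F'-\bar F\|\le6\sqrt{D_i'}$, by (2.7) and (2.15) applied to $F'$. With $v=Au$,

$$D_i'=\nu(\log(u/v))+\nu(\log v)\le D_i+\nu(v-Bv)+\nu(Pu-1).$$

By (2.6)–(2.8),

$$\|F'\mathrm{sd}_kv\|\le\rho\|\bar F(u-1)\|+\rho R\|F'-\bar F\|\le8\rho R\sqrt{D_i'}.$$

Expanding $F^2$ around $BF$, and using $BF\le F'$, we obtain

$$\nu(v-Bv)\le2H_k\|F'\mathrm{sd}_kv\|+cRH_k^2\le48\rho R\sqrt{D_kD_i'}+9cRD_k.$$

Expanding $F'^2$ around $\bar F$, we obtain

$$\nu(Pu-1)\le2\rho^2\|F'-\bar F\|\,\|\bar F(u-1)\|+\rho^2R\|F'-\bar F\|^2\le53\rho^2RD_i'.$$

This proves (2.16).

*Step* 2. We show by induction that $\mathrm{Ent}_\mu f\le M\Phi(\tilde C,Z)$ for all positive $Z_i\ge D_i$ and all admissible $\tilde C$ such that $r_{\rm sp}(\tilde C)\le1/2$ and $\tilde C/(120R)$ dominates $\mu$. Such a matrix exists initially, since $120\sqrt r<1/2$. By Lemma 2.5, $\tilde C'$ has the same properties for $\mu'$.

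Form $p,q,s,t,\Gamma_i$ from $\tilde C$, choosing $k$ with $q_k$ minimal. Then $\Gamma_i\le4/3$. By (2.16), $Y=D_i'/(\Gamma_iZ_i)$ satisfies $Y\le m+\sqrt{stY/3}$ with $m=1+s/2$. Hence $\sqrt Y\le\sqrt m+\sqrt{st/3}$, and

$$Y\le m+\sqrt{stm/3}+st/3\le m+tm+s/12+st/3\le(1+s)(1+t).$$

Lemma 2.6(i) with $\theta=0$, the chain rule and (2.15) close the induction. Finally, (2.3) gives $\mathrm{Ent}_\mu f\le2M\mathcal D(f)$, and $M\le2+8\log(1/\alpha)/\log(1/r)$. □

**3. Other metrics on a finite spin space.** Inequality (1.1) allows any metric in the definition of $C$. In that generality we can prove a bound that is polynomial in $1/\alpha$. We do not know whether Theorem 2.1 holds for every metric.

THEOREM 3.1. *Let $E$ be finite, with $1\le d(y,z)\le\Delta$ for $y\ne z$, and suppose $r=r_{\rm sp}(C)<1$ for this metric. Put*

$$\alpha_0=\min_i\sum_z\min_x\mu_i(z|x),\qquad\Lambda=\frac{\Delta^2}{\alpha(1-r)\max(1-r,\alpha_0)}.$$

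*Then $\mathrm{Ent}_\mu f\le\Lambda\min\{\mathcal D(f),\,2\mathcal E(\sqrt f,\sqrt f)\}$ for all $f\ge0$.*

For the trivial metric, this improves (1.3) with no large numerical factor.

PROOF. Let $\nu=f\mu$ be a probability measure, with conditional laws $\nu_i$. Along the elimination we carry numbers $m_i\in(0,1]$ and $b_i>0$, and $\mu$-preserving Markov kernels $Q_i$ that change only $x_i$. We require that the law of the new spin under $Q_i$ dominate a fixed measure of mass $\alpha_0$, and that

$$\delta_i(Q_ig)\le(1-m_i)\delta_i(g),\qquad\delta_j(Q_ig)\le\delta_j(g)+m_ic_{ij}\delta_i(g)\quad(j\neq i),$$

$$\|W_{1,d}(\nu_i,\nu_iQ_i)\|_{L^2(\nu)}\le m_ib_i.$$

Initially $Q_i=\mu_i$ and $m_i=1$. Put $Z_i=m_ib_i^2$.

The kernel $Q_k$ contracts $W_{1,d}$ by $1-m_k$ and total variation by $1-\alpha_0$. So $\|W_{1,d}(\nu_k,\mu_k)\|_{L^2(\nu)}\le b_k$, and the total variation distance between $\nu_k$ and $\mu_k$ has $L^2(\nu)$ norm at most $m_kb_k/\max(m_k,\alpha_0)$. Bounding relative entropy by $\chi^2$ gives

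$$\mu(\mathrm{Ent}_{\mu_k}f)\le\frac{2Z_k}{\alpha\max(m_k,\alpha_0)}.\tag{3.1}$$

After integrating out $k$, the requirements hold for

$$Q_i'=\mu_kQ_i,\qquad m_i'=m_i/\Gamma_i,\qquad b_i'=\Gamma_i(b_i+c_{ik}b_k).$$

The Lipschitz bounds follow from (2.1). For the last requirement, let $g=g(x_i)$ be 1-Lipschitz and write $g-Q_i'g=(g-Q_ig)+(I-\mu_k)Q_ig$. This bounds $W_{1,d}(\nu_i',\nu_i'Q_i')$ by the $\nu$-conditional mean, given the fibre, of

$$W_{1,d}(\nu_i,\nu_iQ_i)+m_ic_{ik}W_{1,d}(\nu_k,\mu_k).$$

Minkowski's inequality gives the required bound.

Choose $k$ with $b_k/p_k$ minimal. Then $Z_i'\le\Gamma_iZ_i(1+s_i)^2$, so Lemma 2.6(ii) applies. By (2.3), the successive values of $Z_k$ sum to at most $(1-r)^{-1}\sum_ib_i^2$, with the initial $b_i$.

Let $\xi$ be the Perron vector of the initial matrix. By (2.2), the inequality $m_i((I-C)\xi)_i\ge(1-r)\xi_i$ is preserved, so $m_i\ge1-r$ at every stage. It remains to sum (3.1) and to use the Pinsker and Hellinger bounds

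$$\nu\big(W_{1,d}(\nu_i,\mu_i)^2\big)\le\Delta^2\min\big\{\tfrac12\mu(\mathrm{Ent}_{\mu_i}f),\ \mu(\mu_i(\sqrt f,\sqrt f))\big\}.\qquad\square$$

**4. Transportation inequality $T_1$.** Let $(E,d)$ be Polish. We write $\pi\in T_1(K_0/d)$ if $W_{1,d}(\nu,\pi)^2\le2K_0h(\nu/\pi)$ for all $\nu$, where $h$ is the relative entropy. By Bobkov and Götze [2], this is equivalent to

$$\log\pi(e^{g-\pi(g)})\le K_0\|g\|_{\rm Lip}^2/2$$

for all bounded Lipschitz $g$. It always holds with $K_0=(\mathrm{diam}\,E)^2/4$. Put $d_{l_1}(x,y)=\sum_id(x_i,y_i)$.

THEOREM 4.1. *Suppose $r=r_{\rm sp}(C)<1$. Suppose also that, for all $i$ and $U\subset T\setminus\{i\}$, the conditional law of $x_i$ given $x_U$ is almost surely in $T_1(K_0/d)$. Then, for bounded measurable $g$,*

$$\log\mu(e^{g-\mu(g)})\le\frac{K_0}{2(1-r)}\sum_i\delta_i(g)^2.\tag{4.1}$$

*In particular, $\mu\in T_1\big(K_0|T|(1-r)^{-1}/d_{l_1}\big)$.*

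PROOF. Take positive $b_i\ge\delta_i(g)$ and put $Z_i=b_i^2$. We show by induction that the left side of (4.1) is at most $K_0\Phi(C,Z)/2$.

Choose $k$ with $b_k/q_k$ minimal. By hypothesis, $\mu(e^g)\le e^{K_0Z_k/2}\mu'(e^{\mu_kg})$. By (2.1),

$$\delta_i(\mu_kg)\le b_i+c_{ki}b_k\le b_i(1+t_i).$$

Lemma 2.6(i) with $\theta=-1$ closes the induction, and (2.3) gives (4.1). □

REMARK 4.2. Under the same hypothesis on conditional laws, [23, Theorem 4.3] requires $\|C\|_1<1$ and has the factor $(1-\|C\|_1)^{-2}$ in place of $(1-r)^{-1}$. The martingale bounds of [14, 15] are also quadratic in $(I-C)^{-1}$. For the trivial metric, Chatterjee [7] obtained the tail exponent $(1-\|C\|_2)t^2/\sum_i\delta_i(g)^2$. Inequality (4.1) gives $2(1-r)t^2/\sum_i\delta_i(g)^2$.

**5. Two concrete examples.**

EXAMPLE 5.1 (*Proper colourings*). Let $\mu$ be uniform on the proper $N$-colourings of a graph of maximal degree $D$, with $N>2D$. Take $\mu_i$ uniform on the colours absent from the neighbours of $i$. Then $c_{ij}\le1/(N-D)$ for adjacent sites and $c_{ij}=0$ otherwise, so $r_{\rm sp}(C)\le D/(N-D)$.

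Under any conditioning, a given colour is avoided by all unconditioned neighbours of $i$ with probability at least $(1-\frac1{N-D})^D\ge1/e$. So we may take $\alpha=1/(eN)$, and Theorem 2.1 gives

$$\mathrm{Ent}_\mu(f^2)\le K\,\frac{N-D}{N-2D}\,\log(eN)\,\mathcal E(f,f).$$

The function $f=1_{\{x_i=1\}}$ shows that the factor $\log N$ is necessary on every graph. The bound (1.3) is linear in $N$.

EXAMPLE 5.2 (*Curie–Weiss model*). Let $\mu(x)\propto\exp\big(\frac\beta{2n}(\sum_ix_i)^2\big)$ on $\{-1,1\}^n$, with $0<\beta<1$. For the trivial metric, $c_{ij}\le\beta/n$ and $K_0=1/4$. Applying (4.1) to small multiples of $g=n^{-1/2}\sum_ix_i$ gives $\mu(g,g)\le1/(1-\beta)$. As $n\to\infty$, $g$ converges in law to a Gaussian variable of variance $1/(1-\beta)$ [12]. So the constant in (4.1) cannot be lowered for any value of $r$.
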